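\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ag}{\mathfrak a}
\newcommand{\Pg}{\mathfrak p}
\newcommand{\Kg}{\mathfrak k}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Uniform estimates for the Green kernel on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

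\begin{abstract}
We bound the Green kernel of any invariant Laplace type operator on a symmetric space, uniformly in the complex spectral parameter and up to the spectrum. The bound is sharp in this class. For the canonical connection we obtain additional polynomial decay, which for functions is that of Anker and Ji.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/K$ be a symmetric space of noncompact type, of dimension $n$ and rank $l$, where $G$ is connected and semisimple with finite centre. Let $E=G\times_KV$ be the bundle defined by a finite dimensional unitary representation $(\tau,V)$ of $K$. We study the operators
$$L=\nabla^*\nabla+R,$$
where $\nabla$ is any invariant Hermitian connection and $R$ any invariant Hermitian endomorphism. Let $\alpha_0$ be the bottom of the spectrum of $L$. For $\Re s>0$, let $G_s$ be the kernel of $(L-\alpha_0+s^2)^{-1}$.

We use the usual notation $\mathfrak g=\Kg\oplus\Pg$, $\Ag\simeq\Ag^*$, $W$, $\Sigma^+$, $m_\alpha$, $\rho$. For $x\in X$, we write $x^+\in\bar\Ag^+$ for its Cartan projection and $r=d(x,o)=|x^+|$. We put $\br a=(1+|a|^2)^{1/2}$.

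Improving on N. Lohou\'e and S. Mehdi \cite{LM}, G. Carron \cite{C} proved that
\begin{equation}\label{carron}
|G_s(x,o)|\le C_s\,e^{-\rho(x^+)-r\Re s}\qquad(r\ge2).
\end{equation}
His constant blows up along the whole spectrum $\Re s=0$, and its growth in $|s|$ is not determined. Our first result removes both defects. Set
$$\Psi(s,x)=\Big(1+\frac sr\Big)^{\frac{l-1}2}\prod_{\alpha\in\Sigma^+}\Big(1+s\,\frac{1+\alpha(x^+)}r\Big)^{m_\alpha/2}.$$

\begin{theo}\label{main}
There are a finite set $\cT\subset[\alpha_0,\infty)$ containing $\alpha_0$ and a constant $C$ such that, for all $\Re s>0$ and $r\ge2$,
\begin{equation}\label{bound}
|G_s(x,o)|\le\frac{C\br s}{\dist(\alpha_0-s^2,\cT)}\,\Psi(|s|,x)\,e^{-\rho(x^+)-r\Re s}.
\end{equation}
\end{theo}

So \eqref{carron} holds up to the spectrum. Its constant has at most simple poles at finitely many thresholds, and is $O(|s|^{(n-3)/2})$ at infinity.

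The estimate is sharp in several senses (Remarks \ref{sharp}). For every $L$ and every $x$ it is attained as $s\to+\infty$, up to a constant independent of $x$. In every rank there is an example where it is attained along a ray, for all $s\ge1$ and $r\ge2$. Simple poles do occur.

Carron notes two further limitations of his method. It gives no estimate for the analytic continuation of the resolvent, as is known for forms in rank one \cite{CP}. We give one in Theorem \ref{cont}; for functions, the continuation itself is due to \cite{MV,S}. The method also misses the polynomial factor found by J.-P. Anker and L. Ji \cite{AJ} for functions and fixed real $s$. We recover such a factor when $\nabla$ is the canonical connection. This covers the Hodge Laplacian and the square of the Dirac operator.

Recall that $L^2(X,E)$ decomposes into finitely many series. Each is induced from a discrete series $\sigma$ of the Levi factor of a standard parabolic subgroup $P$, and is parametrized by $\Ag_P\subset\Ag$. Let $\Sigma_\sigma$ be the set of positive reduced roots $\beta$ of $\Ag_P$ such that the Plancherel density of the series vanishes on $\beta^\perp$. We extend these roots by zero on $\Ag_P^\perp$.

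\begin{theo}\label{canon}
Assume that $\nabla$ is the canonical connection, and put $t=1+r/\br s$. There is $\epsilon>0$ such that \eqref{bound} remains true with its right side multiplied by
$$\Theta=\sum_{(P,\sigma)}\sum_{w\in W}t^{\frac{1-\dim\Ag_P}2}\,e^{-\epsilon\dist(wx^+,\Ag_P)}\prod_{\beta\in\Sigma_\sigma}\frac{1+|\beta(wx^+)|}{t+|\beta(wx^+)|}.$$
\end{theo}

For functions and fixed real $s$, this is exactly the upper bound of \cite{AJ}. For any bundle, we gain at least $t^{-(l-1)/2}$ at distance $\ge C\log t$ from the walls. The hypothesis on $\nabla$ cannot be dropped, even in regular directions. We do not claim a matching lower bound for each individual operator.

At high energy we use the Killing fields as commuting vector fields, in the manner of Klainerman \cite{K}. We combine them with complex scaling \cite{AC}, which Mazzeo and Vasy \cite{MV} brought to symmetric spaces. At bounded energy we use Harish-Chandra's theory. The Phragm\'en--Lindel\"of principle then supplies the factor $e^{-r\Re s}$. Constants in $\lesssim$ never depend on $x$ or on the spectral parameter.

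\section{A volume estimate}

For $Y\in\Pg$ write $kY=\mathrm{Ad}(k)Y$, let $Y^+$ be the point of $KY\cap\bar\Ag^+$, and put
$$v(Y)=\prod_{\alpha\in\Sigma^+}(1+\alpha(Y^+))^{m_\alpha}.$$
Then $v$ is even and $v(Y+Y')\lesssim v(Y)\br{Y'}^n$. The Jacobian of the exponential map satisfies $\cJ(Y)\asymp e^{2\rho(Y^+)}/v(Y)$.

The group $K$ acts on functions $u:\Pg\to V$ by $\pi(k)u(Y)=\tau(k)u(k^{-1}Y)$. We write $\pi(\psi)=\int_K\psi(k)\pi(k)dk$ and $\varphi_\eta=e^{i\br{\eta,\cdot}}\varphi$. For $\varrho\ge1$, we denote by $|u|_\varrho$ the $L^2$ norm on the shell $\{||Y|-\varrho|\le1\}$.

\begin{prop}\label{volume}
{\rm i)} If $|u|$ is $K$-invariant, then $\|u\|_{L^2(B(H,1))}\lesssim v(H)^{-1/2}|u|_{|H|}$.

{\rm ii)} If $\psi$ is bounded and $\varphi$ stays bounded in the Schwartz space $\mathcal S$, then $\|\pi(\psi)\varphi_\eta\|_{L^2}\lesssim v(\eta)^{-1/2}$.
\end{prop}

\begin{proof}
Polar coordinates give $\vol KB(H,1)\asymp v(H)$. Integrate $\br{\cdot-H}^{-n-1}$ over this $K$-invariant set. We obtain
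$$\int_K\br{kH-H}^{-n-1}dk\lesssim v(H)^{-1}.$$
Hence $\{k:kY\in B(H,1)\}$ has measure $\lesssim v(H)^{-1}$ for every $Y$, and i) follows by averaging over $K$. For ii), expand the square of the norm and use $|\br{\pi(k)\varphi_\eta,\varphi_\eta}|\lesssim\br{k\eta-\eta}^{-n-1}$.
\end{proof}

The next lemma is the argument of \cite{C}, which builds on \cite{CGT}.

\begin{lem}\label{speed}
Let $T=\int_0^\infty m(t)\cos(t\sqrt{L-\alpha_0})\,dt$, with $m\in L^1$ smooth on $[1,\infty)$. There is $N$ such that, for $0<\epsilon\le1$ and $r\ge2$,
$$|T(x,o)|\le C_\epsilon e^{-\rho(x^+)}\sum_{j\le N}\int_{r-\epsilon}^\infty|m^{(j)}(t)|\,dt.$$
\end{lem}

\begin{proof}
By finite propagation speed and integration by parts, $(L-\alpha_0)^jT$ has norm at most $\int_{r-\epsilon}^\infty|m^{(2j)}|$ from $L^2(B(o,\epsilon/2))$ to $L^2(KB(x,\epsilon/2))$. The set $KB(x,\epsilon/2)$ has volume $\asymp e^{2\rho(x^+)}$ \cite{C}, so it contains $\gtrsim e^{2\rho(x^+)}$ disjoint $K$-translates of $B(x,\epsilon/2)$. The norm of the kernel is $K$-invariant. Local elliptic estimates in both variables finish the proof.
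\end{proof}

\section{Estimate of the Green kernel at high energy}

\begin{prop}\label{high}
Let $z=\lambda^2+iy$, with $\lambda$ large enough and $0<y\le3\lambda$. For $r\ge2$,
$$|(L-z)^{-1}(x,o)|\lesssim\lambda^{-1}\Psi(\lambda,x)\,e^{-\rho(x^+)}.$$
\end{prop}

\subsection*{Exponential coordinates}
We identify a section $f$ with the function $\cJ(Y)^{1/2}f(\exp Y)$ on $\Pg$. This identification is unitary, and the action of $G$ extends $\pi$. For an orthonormal basis $(e_j)$ of $\Pg$, put
$$D_j=-i\partial_j,\quad Q_j=i\,d\pi(e_j),\quad\Omega^0=(Y_iD_j-Y_jD_i)_{i<j},\quad\Omega=(Y_iQ_j-Y_jQ_i)_{i<j}.$$
The $Q_j$ commute with $L$. For a finite dimensional unitary $K$-module $U$, let $\cE_U$ be the space of equivariant functions $\Pg\to V\otimes U$. Operators act componentwise. Thus $L$ preserves $\cE_U$, while $\Omega$ and $\Omega^0$ map it to $\cE_{U\otimes\Lambda^2\Pg}$. On $\cE_U$, the elements of $d\pi(\Kg)$ act as constant matrices.

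A \emph{coefficient} is a matrix $b$ of $K$-finite functions on $\Pg$ such that $\vartheta\mapsto b(e^\vartheta\cdot)$ extends holomorphically to $|\Im\vartheta|<1$, with values in the space of functions with all derivatives bounded. We use the letter $b$ for any coefficient, and omit indices.

Let $h$ be one of $\zeta/\sinh\zeta$, $1/\sinh\zeta-1/\zeta$, $\coth\zeta-1/\zeta$, $\tanh(\zeta/2)$. Then $h(\ad Y)$ is a coefficient. Indeed $h(e^\vartheta\cdot)$ is bounded and holomorphic in a strip around $\R$. Cauchy's formula around the spectrum of the symmetric operator $\ad Y$ then bounds $h(e^\vartheta\ad Y)$ on a complex tube around $\Pg$.

\begin{lem}\label{coord}
{\rm i)} The operators $Q_j-D_j$ and $\nabla_{e_j}-\partial_j$ have the form $b+\sum_i b\,d\pi(Z_i)$, with $Z_i\in\Kg$.

{\rm ii)} On $\cE_U$, $L$ agrees with an operator $\cL=\sum_j(D_j+b_j)^*(D_j+b_j)+R$, which acts on all functions $\Pg\to V\otimes U$ and commutes with $K$.

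{\rm iii)} On $\cE_U$, we have $\Omega=\Omega^0+Yb$ and $[L,\Omega]=bD+b$.
\end{lem}

\begin{proof}
Let $a=\ad Y$ and $\xi\in\Pg$. Before conjugation by $\cJ^{1/2}$, the formula for the differential of $\exp$ gives
\begin{align*}
\nabla_\xi&=\partial_{(a/\sinh a)\xi}-\tau(\tanh(a/2)\xi)+B(\xi),\\
-d\pi(\xi)&=\partial_{(a\coth a)\xi}+\tau(\tanh(a/2)\xi).
\end{align*}
Here the constant matrix $B(\xi)$ is the difference between $\nabla$ and the canonical connection. Both vector fields have the form $\xi+[Y,h(a)\xi]$ with $h(a)\xi\in\Kg$, and $\partial_{[Y,Z]}=d\pi(Z)-\tau(Z)$ for $Z\in\Kg$. The conjugation adds a multiple of
$$\partial_\xi\log\cJ=\tfrac12\operatorname{tr}\big((\coth a-1/a)\ad\xi\big),$$
which is a coefficient. This proves i). Comparing quadratic forms on $\cE_U$ gives ii).

The Riemannian gradient of $Y_j$ is $(a/\sinh a)e_j$. Its Riemannian divergence is $\cJ^{-1}\operatorname{div}(\cJ(a/\sinh a)^2e_j)$, a coefficient. The same computation therefore gives $[L,Y_j]=-2iQ_j+b$ on every $\cE_U$. Hence $[L,\Omega_{ij}]=-2i[Q_i,Q_j]+bQ$. Since $[Q_i,Q_j]\in d\pi(\Kg)$, this proves iii).
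\end{proof}

Let $0<\ell\le1$. Substitute $\ell Y$ for $Y$, and multiply $L$ by $\ell^2$ and $Q$ by $\ell$. Each coefficient becomes $\ell^jb(\ell\,\cdot)$ with $j\ge0$, so all the estimates below are uniform in $\ell$. Let $\mathcal G=(L-z)^{-1}\delta_0$ be the Green kernel of one of these rescaled operators. We shall prove
\begin{equation}\label{goal}
|\mathcal G(H)|\lesssim\lambda^{-1}\big(v(\lambda\omega)/v(H)\big)^{1/2}\qquad\text{for }H=r\omega,\ |\omega|=1,\ r\ge\lambda.
\end{equation}
With $\ell=1$, this is Proposition \ref{high} for $r\ge\lambda$. If $2\le r\le\lambda$, take $\ell=\sqrt{r/\lambda}$. The new distance and the new frequency both equal $\sqrt{r\lambda}$. Scaling back gives
$$|\mathcal G(H)|\lesssim\ell^{2-n}(\ell\lambda)^{-1}=\lambda^{-1}(\lambda/r)^{(n-1)/2},$$
which is again the proposition.

\subsection*{Outgoing waves}
A \emph{profile} is a function $\varphi:\Pg\to V$ that is a finite sum of terms $e^{-|Y|^2}Y^\gamma b(Y)$. Let $\psi$ run through an orthonormal basis of a finite dimensional translation invariant space of functions on $K$. The functions $\pi(\psi)\varphi_\eta$ are then the components of an element $f$ of some $\cE_U$. Put $u=(L-z)^{-1}f$ and $q=1+|\eta|/\lambda$.

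\begin{lem}\label{shell}
For each $m$ there is $M$, depending only on $m$, such that for $\lambda\ge\lambda_0(U,m)$ and $\varrho\ge1$,
$$|(\Omega^0)^mu|_\varrho\lesssim a\,(\varrho+\lambda)^m,\qquad\text{where }a=q^M\lambda^{-1}v(\eta)^{-1/2}.$$
\end{lem}

\begin{proof}
\emph{Step 1: complex scaling.} Let $A=\frac12(Y\cdot D+D\cdot Y)$. For $0\le\theta\le1/\lambda$, let $f_\theta=e^{-\theta A}f=e^{in\theta/2}f(e^{i\theta}\cdot)$, and let $\cL_\theta$ be the correspondingly dilated operator. Then $e^{2i\theta}\cL_\theta-\cL$ has order one, with coefficients $O(\theta)$.

Put $\delta=\lambda\theta+y/(2\lambda)\le5/2$. Let $\phi$ be a bounded smooth real weight with $|\nabla\phi|\le\delta/2$. For $w\in H^2$, put $F=e^\phi(\cL_\theta-z)e^{-\phi}w$. We have $\Re(e^{2i\theta}z)\le\lambda^2$ and $\Im(e^{2i\theta}z)\ge2\lambda\delta\cos2\theta$. The real and imaginary parts of $e^{2i\theta}\br{F,w}$ therefore give
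\begin{align*}
\|Dw\|&\le(\lambda+C)\|w\|+\lambda^{-1}\|F\|,\\
2\lambda\delta\cos(2\theta)\,\|w\|&\le(\delta+C\theta)\|Dw\|+C\delta\|w\|+\|F\|.
\end{align*}
Since $\theta\le\delta/\lambda$, we get $\lambda\delta\|w\|\lesssim\|F\|$ for large $\lambda$.

Take $\phi=0$. By continuity from $\theta=0$, all the operators $\cL_\theta-z$ are invertible. So $e^{i\vartheta A}u$ continues holomorphically to $0\le\Im\vartheta\le1/\lambda$, with value $u_\theta=(\cL_\theta-z)^{-1}f_\theta$ at $\vartheta=i\theta$. Now let $\phi$ increase to $\delta\br Y/2$ and use elliptic regularity. We find that $e^{\delta|Y|/2}D^\beta u_\theta$ is bounded in $L^2$ as $\theta$ varies, for fixed $z$ and $\eta$.

From now on $\theta=1/(q\lambda)$, so that $\theta|\eta|\le1$. The components of $f_\theta$ are $\pi(\psi)\tilde\varphi_\eta$, where the derivatives of $\tilde\varphi$ have uniform Gaussian bounds. Proposition \ref{volume} gives $\|e^{\br Y}D^\beta f_\theta\|\lesssim(q\lambda)^{|\beta|}v(\eta)^{-1/2}$. Hence
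$$\|e^{|Y|/2q}D^\beta u_\theta\|\lesssim q^{|\beta|+1}\lambda^{|\beta|-1}v(\eta)^{-1/2}.$$
For a suitable $M$, the function $u_m=\Omega^mu$ thus satisfies
\begin{equation}\label{rad}
\|e^{|Y|/4q}(u_m)_\theta\|\lesssim q^{-1/2}a\lambda^m.
\end{equation}

\emph{Step 2: commutation.} We prove by induction on $m$ that
\begin{equation}\label{ind}
|u_m|_\varrho+\lambda^{-1}|Du_m|_\varrho\lesssim a(\varrho+\lambda)^m.
\end{equation}
We have $\Omega^0u_j=u_{j+1}+Ybu_j$. By the Leibniz rule, $(\Omega^0)^mu$ is a sum of terms $bY^\gamma u_j$ with $|\gamma|+j\le m$. So \eqref{ind} implies the lemma.

In the same way, Lemma \ref{coord} iii) shows that $F_m=(L-z)u_m$ is the sum of $\Omega^mf$ and of terms $bY^\gamma D^\beta u_j$, with $|\beta|\le1$ and $|\gamma|+j\le m-1$. There are no such terms for $m=0$. The induction hypothesis gives
\begin{equation}\label{source}
\sum_{1\le i\le\varrho}|F_m|_i\lesssim\lambda a(\varrho+\lambda)^m.
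\end{equation}

\emph{Step 3: the flux.} Let $D_r=|Y|^{-1}Y\cdot D$. Since $y>0$, Green's formula gives
$$\int_{|Y|=t}\big(\Re\br{D_ru_m,u_m}-C|u_m|^2\big)\le\int_{|Y|<t}|F_m||u_m|.$$
Put $\chi(t)=(t-\varrho+i)^{-m-2}$ and $h=\chi(|Y|)e^{-i\lambda|Y|/4}u_m$. The function $\chi$ is holomorphic and bounded by $1$ in the upper half-plane. By Step 1, $h$ is in the domain of $e^{-\theta A}$, and $|e^{-\theta A}h|\le e^{|Y|/4q}|(u_m)_\theta|$. The inequality $A\ge-(2\theta)^{-1}e^{-2\theta A}$ and \eqref{rad} give
$$\Re\int|Y|\br{D_rh,h}=\br{Ah,h}\ge-C\lambda a^2\lambda^{2m}.$$
On the other hand,
$$\Re\br{D_rh,h}\le|\chi|^2\big(\Re\br{D_ru_m,u_m}-(\lambda/4-m-2)|u_m|^2\big).$$
For large $\lambda$ we obtain
$$\lambda\int|Y||\chi|^2|u_m|^2\lesssim\int_0^\infty t|\chi(t)|^2\int_{|Y|<t}|F_m||u_m|\,dY\,dt+\lambda a^2\lambda^{2m}.$$
Let $S=\sup_\varrho(\varrho+\lambda)^{-m}|u_m|_\varrho$, which is finite. By \eqref{source},
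\begin{equation}\label{flux}
\int_{||Y|-\varrho|\le1}\frac{|Y|}\varrho|u_m|^2\lesssim(aS+a^2)(\varrho+\lambda)^{2m}.
\end{equation}

It remains to treat a neighbourhood of $0$. For $w$ supported in $B(0,\epsilon)$, the identity $i[|D|^2,A]=2|D|^2$ and Poincar\'e's inequality give
$$\|Dw\|+\lambda\|w\|\le C\epsilon\|(|D|^2-\lambda^2)w\|.$$
For a fixed small $\epsilon$ we may replace $|D|^2-\lambda^2$ by $\cL-z$. Apply this to a cutoff of $u_m$ and use Caccioppoli's inequality. We get
$$|u_m|_1\lesssim\lambda^{-1}|F_m|_1+\|u_m\|_{L^2(\epsilon/4\le|Y|\le2)}.$$
With \eqref{source} and \eqref{flux}, this yields $S^2\lesssim aS+a^2$, so $S\lesssim a$. Caccioppoli's inequality then bounds $Du_m$, and \eqref{ind} follows.
\end{proof}

\subsection*{Conservation of momentum}

\begin{lem}\label{null}
For all $\eta,\zeta\in\Pg$ there are functions $p_j$ on $K$ such that
$$\sum_jp_j(k)\br{k\eta-\zeta,e_j}=|\eta^+-\zeta^+|\qquad(k\in K).$$
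They can be taken in a fixed bounded subset of a finite dimensional translation invariant space.
\end{lem}

\begin{proof}
Fix $l$ irreducible finite dimensional representations of $G$ whose highest restricted weights span $\Ag^*$. Choose inner products for which $K$ is unitary and $\Pg$ is Hermitian. One of these weights satisfies $|\mu(\zeta^+-\eta^+)|\gtrsim|\zeta^+-\eta^+|$. We may assume $\eta^+\ne\zeta^+$.

Suppose $\mu(\zeta^+)>\mu(\eta^+)$. In this representation, let $\mathsf v$ be a unit eigenvector of $\zeta$ with eigenvalue $\mu(\zeta^+)$. Let $(\mathsf v_i)$ be an orthonormal eigenbasis of $\eta$, with eigenvalues $t_i\le\mu(\eta^+)$. Then
$$\sum_i\frac{\overline{\br{k\mathsf v_i,\mathsf v}}\;\br{(k\eta-\zeta)\cdot k\mathsf v_i,\mathsf v}}{t_i-\mu(\zeta^+)}=\sum_i|\br{k\mathsf v_i,\mathsf v}|^2=1.$$
Multiply by $|\eta^+-\zeta^+|$. In the other case, exchange $\eta$ and $\zeta$ and replace $k$ by $k^{-1}$.
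\end{proof}

\begin{proof}[Proof of \eqref{goal}]
For $\chi\in C_c^\infty(B(0,1))$, put $\chi^\zeta=\chi_\zeta(\cdot-H)$. Consider
$$I(\psi,\varphi,\chi)=\br{(L-z)^{-1}\pi(\psi)\varphi_\eta,\chi^\zeta}.$$
We call the data \emph{bounded} if $\psi$ stays bounded in a finite dimensional invariant space, $\varphi$ stays in a finite set of profiles, and $\chi$ stays bounded in $C_c^\infty(B(0,1),V)$. We integrate by parts in three ways.

First, since $r\ge\lambda$, we have
$$r^{-1}\Omega^0_{ij}\chi^\zeta=(\omega\wedge\zeta)_{ij}\chi^\zeta+\br{\zeta/\lambda}\tilde\chi^\zeta$$
with $\tilde\chi$ bounded. Use this $2n$ times, then apply Lemma \ref{shell} and Proposition \ref{volume} i). For bounded data, and with $M$ depending only on $n$, we get
\begin{equation}\label{I}
|I|\lesssim q^M\lambda^{-1}\big(v(\eta)v(H)\big)^{-1/2}\br{\zeta/\lambda}^{2n}\br{\omega\wedge\zeta}^{-2n}.
\end{equation}

Second, we compute $\br{Q_j(L-z)^{-1}\pi(\psi)\varphi_\eta,\chi^\zeta}$ in two ways, using Lemma \ref{coord} i). If we move $D_j$ and the coefficients onto $\chi^\zeta$, the main term is $I(\psi\,\zeta_j,\varphi,\chi)$. If we commute $Q_j$ with the resolvent, the main term is $I(\psi\,\br{k\eta,e_j},\varphi,\chi)$. All other terms are integrals $I$ with bounded data. Indeed $d\pi(Z)$ commutes with the resolvent and only differentiates $\psi$. Also, by $K$-finiteness, $b\,\pi(k)=\sum\psi_i(k)\pi(k)b_i$ is a finite sum with $K$-finite $\psi_i$.

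So $I(\psi\,\br{k\eta-\zeta,e_j},\varphi,\chi)$ is a finite sum of integrals with bounded data. By Lemma \ref{null}, so is $|\eta^+-\zeta^+|\,I(\psi,\varphi,\chi)$. Iterating, we may multiply the right side of \eqref{I} by $\br{\eta^+-\zeta^+}^{-N}$ for any fixed $N$, without changing $M$.

For $e\in V$ the distribution $\delta_0e$ is $K$-finite. Hence $\delta_0e=(2\pi)^{-n}\int\pi(\psi)\varphi_\eta\,d\eta$, with $\varphi=e^{-|Y|^2}e$ and a suitable $K$-finite $\psi$. We have $q\lesssim\br{\zeta/\lambda}\br{\eta^+-\zeta^+}$, and $d\eta\lesssim v(\eta)\,d\eta^+dk$ in polar coordinates. Integrating in $\eta$, we obtain for bounded $\End V$-valued $\chi$
$$|\br{\mathcal G,\chi^\zeta}|\lesssim\lambda^{-1}\big(v(\zeta)/v(H)\big)^{1/2}\br{\zeta/\lambda}^{M+2n}\br{\omega\wedge\zeta}^{-2n}.$$

Third, $(\cL-z)\mathcal G=0$ near $H$, and $(\cL-\bar z)\chi^\zeta=(|\zeta|^2-\bar z)\chi^\zeta+\br\zeta\tilde\chi^\zeta$ with $\tilde\chi$ bounded. So we also gain any power of $\br{|\zeta|-\lambda}^{-1}$. Altogether,
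$$|\br{\mathcal G,\chi^\zeta}|\lesssim\lambda^{-1}\big(v(\zeta)/v(H)\big)^{1/2}\sum_\pm\br{\zeta\pm\lambda\omega}^{-2n}.$$
Integration in $\zeta$ gives \eqref{goal}, by Fourier inversion. Only finitely many pairs $(U,m)$ were used, so a single $\lambda_0$ suffices.
\end{proof}

\section{Estimate of the Green kernel at bounded energy}

\subsection*{Plane waves}
We use three facts from \cite{HC} and \cite{KS}.

(A) \emph{The Plancherel formula.} On the series $(P,\sigma)$ with parameter $\nu\in\Ag_P$, the operator $L$ acts by a Hermitian matrix $L(\nu)\ge\alpha_0$ on a fixed finite dimensional space $\mathcal U$. Up to sign, $L$ is the Casimir operator plus a first order term. So $L(\nu)-|\nu|^2$ is affine in $\nu$, and it is constant if $\nabla$ is canonical. For $m\in C_c^\infty(\R)$ and $H\in\bar\Ag^+$,
$$m(L)(e^Ho,o)=e^{-\rho(H)}\sum_{(P,\sigma)}\int_{\Ag_P}\Phi_\sigma(\nu,H)\,[m(L(\nu))]\,d\nu.$$
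Here $\Phi_\sigma=e^{\rho(H)}\mu(\nu)\mathsf E(\nu,H)$, where $\mu$ is the Plancherel density and $\mathsf E:\End\mathcal U\to\End V$ is the Eisenstein integral. The latter is entire in $\nu$ and is $O(\br H^Ne^{-\rho(H)+|\Im\nu||H|})$.

(B) \emph{The product formula.} We have $\mu(\nu)=c\prod\mu_\beta(\beta(\nu))$, over the positive reduced roots of $\Ag_P$. Let $n_\beta$ be the total multiplicity of the positive multiples of $\beta$. Then $\mu_\beta(\zeta)$ is holomorphic and $O(\br\zeta^{n_\beta})$ in a strip around $\R$. The rank one intertwining operator $J_\beta(\zeta)$ is meromorphic, and $\mu_\beta J_\beta^*J_\beta$ is a constant on $\R$.

It follows that $\mu_\beta J_\beta$ has no real pole, and vanishes at $0$ if $\beta\in\Sigma_\sigma$. Moreover, on given $K$-types, $J_\beta(\zeta)=O(|\zeta|^{-n_\beta/2})$ at infinity in horizontal strips. In real rank one, this is stationary phase in the defining integral. In general, embed $\sigma$ in a principal series; $J_\beta$ is then the restriction of a product of real rank one operators. By Cauchy's estimates, all derivatives of $\mu_\beta J_\beta$ are $O(\br\zeta^{n_\beta/2})$ on $\R$.

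(C) \emph{The constant term.} For a set $I$ of simple roots, let $\Ag_I=\bigcap_{\alpha\in I}\ker\alpha$ and let $M_I$ be its centralizer. Write $H=H_I+H^I\in\Ag_I\oplus\Ag_I^\perp$. Let $\Phi^I_\sigma$ be the analogue of $\Phi_\sigma$ for a series of $M_I$. If $\alpha\in I$ and $I'=I\setminus\{\alpha\}$, then for $H\in\bar\Ag^+$
\begin{equation}\label{ct}
\Big|\Phi^I_\sigma(\nu,H)-\sum_w\Phi^{I'}_{w\sigma}(w\nu,H)\,\Gamma_w(\nu)\Big|\lesssim\br{\nu^I}^N\br{H^I}^Ne^{-\epsilon\alpha(H)}.
\end{equation}
The sum, possibly empty, runs over certain $w$ in the Weyl group of $M_I$ with $w\Ag_P\supset\Ag_{I'}$. The operator $\Gamma_w$ is a product of constant maps and of factors $\mu_\beta J_\beta$. There is one factor for each pair $\pm\beta$ of reduced roots of $\Ag_P$ in $M_I$ such that $w\beta$ is not a root of $M_{I'}$.

The estimate is the uniform approximation by the constant term \cite[II, \S10 and \S17]{HC}. When $w\Ag_P=\Ag_{I'}$, the form of that term is the expression of the $c$-functions by intertwining operators \cite[III]{HC}. The general case follows by transitivity, since a tempered eigenfunction is determined by the cuspidal parts of its constant terms.

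\begin{prop}\label{plane}
There are $N$ and $\epsilon>0$ such that, for $H\in\bar\Ag^+$, the function $\Phi_\sigma(\nu,H)$ is a sum of boundedly many terms $e^{i\br{\nu,Z}}a(\nu)$ of the following kind. For some $w\in W$ and some subspace $\mathfrak b\subset\Ag_P$, the vector $Z$ is the orthogonal projection of $wH$ on $\mathfrak b$. The amplitude $a$ vanishes on $\beta^\perp$ for $\beta\in\Sigma_\sigma$, and
$$|\partial^\gamma a(\nu)|\le C_\gamma\,v(\nu)^{1/2}\br{\dist(\nu,\mathfrak b)}^Ne^{-\epsilon|wH-Z|}.$$
\end{prop}

\begin{proof}
Start with all the simple roots and apply \eqref{ct} repeatedly. Each time, remove the $\alpha\in I$ with $\alpha(H)$ largest, so that $\alpha(H)\gtrsim|H^I|$.

The difference in \eqref{ct} has the form $e^{i\br{\nu,H_I}}\mathcal R(\nu^I,H^I)$, with $|\mathcal R|\lesssim\br{\nu^I}^Ne^{-\epsilon|H^I|}$ for a smaller $\epsilon$. By (A) and (B), $|\partial_\nu^\gamma\mathcal R|\lesssim\br{\nu^I}^n\br{H^I}^{N+|\gamma|}$. Interpolation on unit balls gives
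$$|\partial_\nu^\gamma\mathcal R|\lesssim\br{\nu^I}^{N+n}e^{-\epsilon|H^I|/2}\quad\text{for every }\gamma.$$
For $I=\emptyset$, $\Phi^I$ itself has this form, with $\mathcal R$ constant.

Thus $\Phi_\sigma$ is a sum of such remainders, evaluated at some $w^{-1}\nu$ and composed with operators $\Gamma$. Take $\mathfrak b=w\Ag_I$. Each root occurs at most once in the operators $\Gamma$, so their product and its derivatives are $O(v(\nu)^{1/2})$. Finally, let $\beta\in\Sigma_\sigma$. Either $\mu_\beta J_\beta$ occurs in one of the $\Gamma$, or each term of the difference defining $\mathcal R$ contains $\mu_\beta$ or $\mu_\beta J_\beta$. In both cases $a$ vanishes on $\beta^\perp$.
\end{proof}

\subsection*{Two estimates in one variable}

\begin{lem}\label{rat}
Let $f\in L^1(\R)$ be a quotient of polynomials of degree at most $N$, and let $M=\sup_{y>0}y\,|\{|f|>y\}|$. Then $|\int f(t)e^{ith}dt|\le C_NM$ for all $h\in\R$.
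\end{lem}

\begin{proof}
Let $\delta=\delta(\zeta)$ be the distance from $\zeta$ to the poles. We first show that
\begin{equation}\label{remez}
|f(\zeta)|\lesssim M/\delta(\zeta)\qquad\text{if }|\Im\zeta|\le2\delta(\zeta).
\end{equation}
Write $f=p/q$ in lowest terms. On the real interval $|t-\Re\zeta|\le\delta$ we have $|q(t)|\lesssim|q(\zeta)|$, and $|f|\le M/\delta$ on half of this interval. Remez's inequality for $p$ gives \eqref{remez}.

Call a disc $B(c,\varrho)$ with real centre \emph{good} if there is no pole in $\varrho/2\le|\zeta-c|\le2\varrho$. Given $\epsilon>0$, the pigeonhole principle provides $\varrho\in[\epsilon,C_N\epsilon]$ such that no distance between two poles, or from a pole to $\R$, lies in $[\varrho/10,10\varrho)$. Surrounding the clusters of poles near $\R$, we get at most $N$ disjoint good discs of radius $\varrho$. Each contains a pole, and $\delta\ge\varrho/2$ on the rest of $\R$.

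We claim that the integral of $fe^{ith}$ over the diameter of a good disc is $O(M)$ if $\varrho|h|\lesssim1$. We use induction on the number of poles in the disc. If there is none, \eqref{remez} suffices. Otherwise let $\bar B(c',\varrho')$ be the smallest disc with real centre that contains them.

If $\varrho'\le\varrho/10$, then $B(c',3\varrho')$ is good and lies in $B(c,\varrho)$. By Cauchy's theorem, the integrals over the two diameters differ by integrals over two half circles, which are $O(M)$ by \eqref{remez}. So we may assume $\varrho'\ge\varrho/10$. Apply the covering above with $\epsilon=\varrho/(30C_N)$. Each small disc meeting $B(c,\varrho)$ lies inside it and contains fewer poles. On the rest of the diameter, $|f|\lesssim M/\varrho$. The claim follows.

For $h\ne0$, apply the covering with $\epsilon=1/|h|$. Outside the discs $|f|\lesssim M|h|$. The real and imaginary parts of $f$ have boundedly many intervals of monotonicity, so one integration by parts bounds the remaining integral. The case $h=0$ follows by continuity.
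\end{proof}

\begin{lem}\label{thresh}
Write $\nu=(t,\nu')\in\Ag_P$ and let $\mathcal B$ be a cube in the variables $\nu'$. For any bounded set of values $z\notin[\alpha_0,\infty)$, there is a finite set $\cT\subset[\alpha_0,\infty)$ such that
$$\int_{\mathcal B}\sup_h\Big|\int_\R(L(t,\nu')-z)^{-1}e^{ith}dt\Big|\,d\nu'\lesssim\frac1{\dist(z,\cT)}.$$
\end{lem}

\begin{proof}
Let $\mathcal I$ be a bounded open interval containing all the intervals $[\Re z-1,\Re z+1]$. Let $\mathsf n_{\nu'}$ be the sum of the images of $dt$ under the ordered eigenvalues of $L(\cdot,\nu')$. Put
$$M(\xi,\nu')=\sup\{\mathsf n_{\nu'}(J)/|J|:\ \xi\in J\subset\mathcal I,\ J\text{ an open interval}\}.$$
The norm of $(L(\nu)-z)^{-1}$ is at most the inverse of the distance from $\Re z$ to the spectrum of $L(\nu)$. By Lemma \ref{rat}, the supremum over $h$ is $\lesssim1+M(\Re z,\nu')$.

The polynomial $t\mapsto\det(L(t,\nu')-\xi)$ is monic of degree $1/\gamma:=2\dim\mathcal U$. Hence $\mathsf n_{\nu'}(J)\lesssim|J|^\gamma$ for $J\subset\mathcal I$. The function $M$ is semialgebraic, so $O_y=\{\xi:M(\xi,\nu')>y\}$ has boundedly many components. The covering lemma on the line gives
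$$y|O_y|\le2\mathsf n_{\nu'}(O_y)\lesssim|O_y|^\gamma.$$
Thus $|O_y|\lesssim y^{-1/(1-\gamma)}$, and $F(\xi)=\int_{\mathcal B}(1+M(\xi,\nu'))d\nu'$ is integrable on $\mathcal I$.

The volume of the fibres of a semialgebraic family is definable in $\R_{\rm an,exp}$ \cite{CLR}, and this structure is o-minimal \cite{DM}. So $F$ is monotone on each component of $\mathcal I\setminus\cT$, for a finite set $\cT\supset\partial\mathcal I\cup\{\alpha_0\}$. It follows that
$$F(\xi)\dist(\xi,\cT)\le\int_{\mathcal I}F.$$
Combine this with the trivial bound $C/\dist(z,[\alpha_0,\infty))$. That bound also lets us discard the points of $\cT$ below $\alpha_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $z=\alpha_0-s^2$. Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-4,4]$. For $\Lambda\ge\br s$, put $\chi_\Lambda(L)=\chi((L-\alpha_0)/\Lambda^2)$. By Lemma \ref{speed}, for every $N$ and uniformly in $\Lambda$,
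\begin{equation}\label{tail}
\big|\big((1-\chi_\Lambda(L))(L-z)^{-1}\big)(x,o)\big|\lesssim r^{-N}e^{-\rho(x^+)}.
\end{equation}

For bounded $s$, fix $\Lambda$ and apply (A) and Proposition \ref{plane} to $\chi_\Lambda(L)(L-z)^{-1}$. We get integrals of the entries of $e^{i\br{\nu,Z}}(L(\nu)-z)^{-1}$ against functions that are bounded in $C_c^\infty$. Write these functions as Fourier integrals and apply Lemma \ref{thresh}. If $\Ag_P=0$, add the eigenvalues of $L(0)$ to $\cT$ instead. This gives $|G_s(x,o)|\lesssim e^{-\rho(x^+)}/\dist(z,\cT)$.

For large $|s|$ with $0<\Re s\le1$, use Proposition \ref{high}, passing to the adjoint if $\Im z<0$. So \eqref{bound} holds on $0<\Re s\le1$ without the factor $e^{-r\Re s}$.

Now fix $x$ and consider the holomorphic function
$$F(s)=\frac{(1+s)\,e^{\rho(x^+)+sr}}{\Psi(s,x)}\prod_{\xi\in\cT}\frac{s^2+\xi-\alpha_0}{(1+s)^2}\ G_s(x,o).$$
On $\Re s>0$ we have $|\Psi(s,x)|\asymp\Psi(|s|,x)$, and the product has modulus $\asymp\br s^{-2}\dist(z,\cT)$. Hence $|F|\le Ce^{r\Re s}$ for $0<\Re s\le1$, with $C$ independent of $x$.

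For each $\epsilon>0$, Lemma \ref{speed} with $m(t)=e^{-st}/s$ shows that $e^{-\epsilon s}F(s)$ has polynomial growth on $\Re s\ge1$. The Phragm\'en--Lindel\"of principle gives $|e^{-\epsilon s}F(s)|\le C$ on the half-plane. Let $\epsilon\to0$.
\end{proof}

\section{Estimate for the canonical connection}

We prove Theorem \ref{canon}. Here $L(\nu)=|\nu|^2+L(0)$, and we include the eigenvalues of the matrices $L(0)$ in $\cT$. Put $B=\br s/\dist(z,\cT)$.

It suffices to bound the boundary values on $\Re s=0$, $z\notin\cT$. To see this, replace $t$ by $1+r/(1+s)$ in each term $\Theta_j$ of $\Theta$. The result is holomorphic, has comparable modulus, and has argument at most $n\pi/2$ in absolute value. So $\tilde\Theta=(\sum_j\Theta_j^{1/2n})^{2n}$ satisfies $|\tilde\Theta|\asymp\Theta$. For fixed $x$, the function $F/\tilde\Theta$ is bounded by Theorem \ref{main}, and the maximum principle applies.

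The minimal parabolic subgroup always occurs in $\Theta$. So $\Theta\gtrsim1$ for bounded $t$, and we may assume $r\ge4\br s$. Then $\Theta\gtrsim r^{-N}$ and $B\gtrsim1/r$. We may therefore neglect errors that are $O(Br^{-M}e^{-\rho(x^+)})$ for all $M$, such as \eqref{tail} with $\Lambda=\br s$. By Proposition \ref{plane}, we must estimate integrals
$$I=\int_{\Ag_P}\frac{a(\nu)e^{i\br{\nu,Z}}}{|\nu|^2-\kappa^2\mp i0}\,d\nu.$$
Here $z-\kappa^2$ is an eigenvalue of $L(0)$, and $a$ now includes the cutoff $|\nu|\lesssim\Lambda$.

Put $p=\dim\Ag_P$, $k=|\Sigma_\sigma|$ and $\varpi=\prod_{\beta\in\Sigma_\sigma}\beta$. The hyperplanes $\beta^\perp$ are the mirrors of a finite reflection group \cite{KS}, so $\varpi$ is harmonic. Since $a$ vanishes on them, $a=\varpi\tilde a$. The function $\tilde a$ obeys the bounds for $a$ divided by $\prod\br{\beta(\nu)}$.

Let $g_m(|Y|)$ be the kernel of $(|D|^2-\kappa^2\mp i0)^{-1}$ on $\R^m$. Up to a constant, $I$ is the convolution of $\mathcal F^{-1}\tilde a$ with $\varpi(D)g_p$, evaluated at $Z$. By harmonicity, $\varpi(D)g_p=c\,\varpi\,g_{p+2k}$ away from $0$. For the appropriate sign of $\kappa$, the estimates for Hankel functions give
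\begin{equation}\label{hankel}
|\partial_y^j(e^{-iy\Re\kappa}g_m(y))|\lesssim B\,(\Lambda/y)^{(m-1)/2}\qquad(y\ge1).
\end{equation}
Also, $g_p$ is a tempered distribution of size $O(Br^N)$. In particular $I$ is negligible if $|wx^+-Z|\ge r/2$. So assume $|Z|\ge r/2$.

Use a partition of unity to cut $\tilde a$ into $O(r^l)$ pieces of unit size, centred at lattice points $\eta$. The inverse Fourier transform of a piece is $c(\eta)\varphi_\eta$, with $\varphi$ bounded in $\mathcal S$ and
$$c(\eta)=v(\eta)^{1/2}\br{\dist(\eta,\mathfrak b)}^Ne^{-\epsilon|wx^+-Z|}\prod_{\beta\in\Sigma_\sigma}\br{\beta(\eta)}^{-1}.$$
Cutting $\varphi$ off smoothly to $|Y|\le|Z|/2$ causes a negligible error. Put $\eta_0=(\Re\kappa)Z/|Z|\in\mathfrak b$. On this ball, \eqref{hankel} gives
$$(\varpi g_{p+2k})(Z-Y)=B\,t^{\frac{1-p}2-k}\prod_{\beta\in\Sigma_\sigma}\br{\beta(Z)}\ e^{-i\br{\eta_0,Y}}h(Y).$$
Each derivative of $h$ is bounded by a power of $\br Y$, because $|\kappa|\lesssim|Z|$. Integration by parts therefore gains any power of $\br{\eta-\eta_0}^{-1}$, and the sum over $\eta$ is controlled by $c(\eta_0)$. We obtain
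$$|I|\lesssim B\,t^{\frac{1-p}2}\,v(Z/t)^{1/2}\,e^{-\epsilon|wx^+-Z|}\prod_{\beta\in\Sigma_\sigma}\frac{1+|\beta(Z)|}{t+|\beta(Z)|},$$
up to negligible terms. Replacing $Z$ by $wx^+$ in the polynomial factors costs a power of $\br{wx^+-Z}$, which half of the exponential absorbs. Finally $v(x^+/t)^{1/2}\lesssim\Psi(|s|,x)$ and $|wx^+-Z|\ge\dist(wx^+,\Ag_P)$. This proves Theorem \ref{canon}.

\section{Applications}

The connection is again arbitrary.

\begin{thm}\label{cont}
Let $\xi_0>\alpha_0$ lie outside a certain finite set. Then $(L-z)^{-1}(x,o)$, for $r\ge2$, continues holomorphically from $\Im z>0$ to a disc centred at $\xi_0$ and independent of $x$. On this disc it is bounded by $Ce^{-\rho(x^+)+Cr|\Im z|}$.
\end{thm}

\begin{proof}
We define thresholds as in \cite{GN}. For each series, stratify the set $\{(\nu,\xi):\det(L(\nu)-\xi)=0\}$ into finitely many smooth semialgebraic manifolds on which $\dim\ker(L(\nu)-\xi)$ is constant. The function $\xi$ has finitely many critical values on the strata. Let $\xi_0$ avoid them and $\cT$.

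Through each point $(\nu,\xi_0)$ of a stratum passes a curve $(\nu(t),\xi_0+t)$ in that stratum. If $\Pi$ is the projector on the kernel, differentiating $(L-\xi)\Pi=0$ gives $\Pi(\partial_{\dot\nu}L)\Pi=\Pi$. A partition of unity then provides a compactly supported vector field $\mathsf w$ with
$$\partial_{\mathsf w}L+C(L-\xi_0)^2\ge c>0.$$
Take $\Lambda$ so large that $\chi_\Lambda(L(\nu))=1$ near its support.

Suppose that $L(\nu-i\epsilon\mathsf w)-z$ annihilates a unit vector $e$. Then $|(L(\nu)-\xi_0)e|\lesssim\epsilon+|z-\xi_0|$, and $\Im z=-\epsilon\br{\partial_{\mathsf w}Le,e}+O(\epsilon^2)$. For small $\epsilon$ and $|z-\xi_0|$, this forces $\Im z\le-c\epsilon/2$. So we may deform the contour in (A) to $\nu-i\epsilon\mathsf w(\nu)$.

The term \eqref{tail} is holomorphic near $\xi_0$. We thus obtain the continuation to a disc, with a bound $Ce^{Cr}$. On the real diameter, Theorem \ref{main} gives the bound $Ce^{-\rho(x^+)}$. The two-constants theorem gives the stated estimate on a smaller disc.
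\end{proof}

\begin{cor}
For $r\ge\max(2,t)$, the kernel of $e^{-tL}$ satisfies
$$|h_t(x,o)|\lesssim t^{-1/2}\,\Psi(r/t,x)\,e^{-\alpha_0t-\rho(x^+)-r^2/4t}.$$
\end{cor}

\begin{proof}
We have $h_t=\frac{e^{-\alpha_0t}}{\pi i}\int e^{ts^2}G_s\,s\,ds$ along the line $s=r/2t+iy$. On this line $\dist(z,\cT)\gtrsim|s|^2$, $|e^{ts^2-rs}|=e^{-r^2/4t-ty^2}$, and $|s|\lesssim(r/t)\br{\sqrt t\,y}$. Apply Theorem \ref{main}.
\end{proof}

For fixed $t$ and regular directions, this improves the heat kernel bound of \cite{C} by a factor $r^{l-1}$.

\begin{rem}\label{sharp}
i) Fix $x$ and let $s\to+\infty$. The short time expansion of the heat kernel gives
$$|G_s(x,o)|\sim c_ns^{\frac{n-3}2}r^{\frac{1-n}2}\cJ(x^+)^{-1/2}e^{-sr}.$$
So for every $L$, the ratio of the two sides of \eqref{bound} has a limit, which is bounded below independently of $x$.

ii) Let $X=(\mathbb H^2)^{l-1}\times\mathbb H^3$ and $L=L_1+\Delta_{\mathbb H^3}$, where $L_1$ is the Hodge Laplacian of the first factor. At $x=(o,x')$ and for $s\ge1$,
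$$G_s(x,o)=\frac{e^{-r\sqrt{s^2+L_1}}(o,o)}{4\pi\sinh r}\ge\frac{e^{-sr}}{4\pi\sinh r}\,e^{-rL_1/2s}(o,o).$$
Since $L_1$ has a nonzero $L^2$ kernel, the last matrix has norm $\gtrsim(1+s/r)^{l-1}$. So \eqref{bound} is two-sided at these points, for all $s\ge1$ and $r\ge2$.

iii) If $\xi$ is an $L^2$ eigenvalue of $L$, then $(\xi-z)(L-z)^{-1}$ tends to the eigenprojector as $z\to\xi$ vertically. The kernel of this projector is analytic and nonzero. So the power of $\dist(z,\cT)$ in \eqref{bound} cannot be lowered.

iv) Theorem \ref{canon} fails for general connections. Let $\mathcal D$ be the Dirac operator of $\mathbb H^3$, and let $g=\mathcal F^{-1}m$. At distance $y$, the kernel of $m(\mathcal D)$ has the two diagonal entries $\pm c\,w(\pm y)/\sinh y$, where
$$w(y)=g'(y)-\frac{\coth y}2\,g(y)+\frac{g(-y)}{2\sinh y}.$$
For even $m$ this follows from the spinor heat kernel \cite{Ca}. For odd $m$, apply $\mathcal D$, which acts by $w\mapsto-i(w'(y)+w(-y)/\sinh y)$.

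On $\mathbb H^3\times\mathbb H^3$, let $\mathcal D_1,\mathcal D_2$ be the commuting Dirac operators of the factors, and put $\mathcal D_\pm=(\mathcal D_1\pm\mathcal D_2)/\sqrt2$. Tensor the bundle with $\mathbb C^j$, let $\mathcal N$ be the nilpotent Jordan block of size $j$, and set
$$L=\mathcal D_+^2+q(\mathcal D_-),\qquad q(\nu)=(\nu-\mathcal N)^*(\nu-\mathcal N).$$
This operator is invariant and symmetric, with principal symbol $|\xi|^2$. So it has the form $\nabla^*\nabla+R$, and $\alpha_0=0$. The corresponding Euclidean kernel is
$$g(y_+,y_-)=\frac1{4\pi}\int_\R\frac{e^{-|y_+|\sqrt{s^2+q(\nu)}}}{\sqrt{s^2+q(\nu)}}\,e^{i\nu y_-}d\nu.$$

Fix $s>0$. By finite propagation speed, $g$ and its derivatives are $O(e^{-(s-\epsilon)|y|})$ at infinity, for every $\epsilon>0$. So on the bisector $y_1=y_2$, one block of $e^{\rho(x^+)}G_s$ equals $c(\partial_1-\frac12)(\partial_2-\frac12)g+O(e^{-(s+1/2)r})$. We have $\det q(\nu)=\nu^{2j}$ and $\dim\ker q(0)=1$, so the lowest eigenvalue of $q(\nu)$ is asymptotic to $\nu^{2j}$ at $0$. Laplace's method gives
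$$|G_s(x,o)|\gtrsim r^{-1/(2j)}e^{-\rho(x^+)-sr}\qquad(r\to\infty)$$
along this regular ray. For the canonical connection, Theorem \ref{canon} gives the factor $r^{-1/2}$. Thus no power of $r$ independent of $L$ can be gained in \eqref{carron}, even far from the walls.
\end{rem}

\end{document}
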